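\documentclass[11pt,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs,hyperref}
\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathscr P}
\newcommand{\OO}{\mathscr O}
\newcommand{\cS}{\mathscr S}
\newcommand{\cC}{\mathscr C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\ps}{\mathbf p^{\#}}

\title[Propagation of singularities on the Wasserstein space]{Global propagation of singularities for nonlinear functionals on the Wasserstein space}
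\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{optimal transport, mean field control, cut locus, propagation of singularities, Hamilton--Jacobi equation}
\subjclass[2020]{35F21, 49Q22, 49N80, 37J51}

\begin{document}

\begin{abstract}
We study the singularities of the value function of a first order mean field control problem on the torus, with a Tonelli Hamiltonian, a regular interaction and an arbitrary lower semicontinuous initial functional. From every measure there issues a global solution of the nonlinear continuity equation driven by the supergradient of least energy. Every such solution is classical before its cut time and consists of singular points at all later times. For continuous data, the singular characteristics of the $N$-body problem converge to such solutions. The singular set and the cut locus are absolute neighborhood retracts with the homotopy type of the complement of the Aubry set. It follows that the breakdown of classical solutions is irreversible, that the medial axis of any closed set of measures is homotopy equivalent to the complement of that set, and that an optimal transport continued beyond its cut time keeps mass on hypersurfaces forever.
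\end{abstract}

\maketitle

\section{Introduction}

A solution of a Hamilton--Jacobi equation ceases to be differentiable where minimizing characteristics meet, and one wants to know what happens to such a singularity afterwards. In finite dimension this question has a well developed theory. Albano and Cannarsa \cite{AC} proved local propagation along generalized characteristics. Global propagation was obtained along gradient flows for quadratic and magnetic Hamiltonians \cite{ACNS,Al,CCHWe}, and along intrinsic characteristics for Tonelli Hamiltonians \cite{CC}. Cannarsa, Cheng and Fathi \cite{CCF} determined the homotopy type of the singular set. The characteristics driven by the supergradient of least energy were introduced by Khanin and Sobolevski \cite{KS}, and identified with curves of maximal slope in \cite{CCHW}. See \cite{CH,CCHWe2} for recent developments.

On the Wasserstein space, Hamilton--Jacobi equations describe optimal transport, mean field control and potential mean field games \cite{BB,GNT,GT14,GT19}. Their solutions are known to be classical for a short time \cite{GS} or under displacement convexity \cite{GM}. In the presence of individual noise they are regular on a dense open set \cite{CS}. Much less is known about the singular set itself. Str\"omberg \cite{St} studied propagation for Moreau envelopes in a Hilbert space, which corresponds to a free quadratic Hamiltonian.

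The study of propagation in optimal transport was begun by Cannarsa, Cheng, Shi and Wei \cite{CCSW}. They consider potential energies $\mu\mapsto\int u\,d\mu$, with $u$ a weak KAM solution. They show that a cut point moves into the singular set along an intrinsic characteristic. They also construct solutions of a continuity equation which preserve the cut locus. A potential energy is linear in $\mu$, and it is singular exactly when $\mu$ charges the singular set of $u$. This reduction to finite dimension is not available for the transport cost itself, for the distance to a set of measures, or for any problem with interaction. These nonlinear functionals are the subject of the present paper.

Let $\PP=\PP(\T^m)$ carry the distance $W_2$. For a random vector $X$ in $\R^m$, let $[X]\in\PP$ be the law of its projection to $\T^m$, and let $\|X\|=(\E|X|^2)^{1/2}$. We assume the following.
\begin{itemize}
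\item[(H)] $H\in C^3(\T^m\times\R^m)$ is superlinear in $p$, and $H_{pp}>0$. Its Lagrangian is $L$.
\item[(F)] $\cF:\PP\to\R$, and there is a Lipschitz map $f:\T^m\times\PP\to\R^m$ such that
\[
\big|\cF([X+Z])-\cF([X])-\E[f(X,[X])\cdot Z]\big|\leqslant C\|Z\|^2\quad\text{for all }X,Z.
\]
\item[(G)] $G:\PP\to\R\cup\{+\infty\}$ is lower semicontinuous and not identically $+\infty$.
\end{itemize}
For instance, (F) holds for $\cF(\mu)=\iint W(x-y)\,d\mu\,d\mu$ with $W\in C^2(\T^m)$. No convexity or monotonicity is required of $\cF$ or $G$. For $t>0$ we set
\begin{equation}\label{U}
U(t,\mu)=\inf_{[\xi_t]=\mu}\big\{G([\xi_0])+\cA_0^t(\xi)\big\},\qquad
\cA_a^b(\xi)=\int_a^b\E L(\xi_s,\dot\xi_s)+\cF([\xi_s])\,ds,
\end{equation}
where $\xi$ runs over absolutely continuous random curves. This is the variational solution of
\[
\partial_tU+\int_{\T^m}H(x,\partial_\mu U)\,d\mu=\cF(\mu).
\]
Weak KAM solutions are the case $U(t,\cdot)=G-ct$. If $\cF=0$ and $G$ is finite only at one measure $\rho$, with $G(\rho)=0$, then $U$ is the dynamical cost functional $C^t(\rho,\mu)$ of \cite{BB,CCSW}.

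Let $\cS$ be the set of points $(t,\mu)$ where $U(t,\cdot)$ is not differentiable. The \emph{cut time} $T(t,\mu)$ is the length of time for which a minimizer ending at $(t,\mu)$ can be prolonged as a minimizer. The \emph{cut locus} is $\cC=\{T=0\}$, and the \emph{Aubry set} is $\mathscr I=\{T=+\infty\}$. The superdifferential $\partial^+U(t,\mu)$ contains a unique pair $(q^\#,\ps)$ which minimizes $q+\int H(x,\alpha)\,d\mu$. We call
\begin{equation}\label{E}
\cE(t,\mu)=\cF(\mu)-q^\#-\int_{\T^m}H(x,\ps)\,d\mu
\end{equation}
the \emph{energy defect}. It is nonnegative, and it is positive exactly on $\cS$ (Theorem \ref{thm:sing}).

Our main results are the following.
\begin{enumerate}
\item For every $t_0>0$ and $\mu_0\in\PP$, the nonlinear continuity equation
\begin{equation}\label{CE}\tag{CE}
\partial_s\mu_s+\operatorname{div}\big(H_p(\cdot,\ps(s,\mu_s))\,\mu_s\big)=0,\qquad \mu_{t_0}=\mu_0,
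\end{equation}
has a solution on $[t_0,+\infty)$. Along \emph{every} solution, $e^{Cs}\cE(s,\mu_s)$ is nondecreasing. The solution is classical for $s<t_0+T(t_0,\mu_0)$, and $(s,\mu_s)\in\cS$ for all $s>t_0+T(t_0,\mu_0)$. (Theorems \ref{thm:exist} and \ref{thm:prop})
\item If $G$ is continuous, the singular characteristics of the $N$-body problem converge, along subsequences, to solutions of \eqref{CE}, and their energy defects converge too. (Theorem \ref{thm:N})
\item For every $\tau>0$, within $[\tau,+\infty)\times\PP$, the sets $\cS$ and $\cC$ are absolute neighborhood retracts, and both are homotopy equivalent to the complement of $\mathscr I$. (Theorem \ref{thm:top})
\item There is a time $t^*\in[0,+\infty]$ such that $U(t,\cdot)$ is of class $C^{1,1}$ for $0<t<t^*$, and is singular at some empirical measure for every $t>t^*$. (Corollary \ref{cor:break})
\item If $G$ and $\cF$ are convex under mixtures, every solution of \eqref{CE} charges a rectifiable hypersurface at all times after its cut time. (Corollary \ref{cor:mass})
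\item The medial axis of a nonempty closed set $\mathcal K\subset\PP$ is homotopy equivalent to $\PP\setminus\mathcal K$. (Corollary \ref{cor:medial})
\end{enumerate}

Two features of the nonlinear problem deserve mention.
\begin{itemize}
\item \emph{There are two kinds of singularities.} There may be several minimizers, or a single minimizer may split the mass located at a point. The first kind alone does not persist (Remark \ref{rem:two}). The defect $\cE$ measures both at once, as a variance of optimal momenta.
\item \emph{The problem does not reduce to trajectories in $\T^m$.} The field in \eqref{CE} depends nonlocally and discontinuously on $\mu$. The central estimate, Proposition \ref{pro:key}, is an inequality between mean square quantities whose error is proportional to $\cE$ itself.
\end{itemize}

We use the variational description of characteristics from \cite{CCHW}. Formula \eqref{minmax} is the counterpart for measures of a principle in \cite{KS}. Section 5 follows the strategy of \cite{CC,CCF}, and (6) is the Wasserstein version of a theorem of Lieutier \cite{Li,ACNS}. We prove uniqueness for \eqref{CE} beyond the cut time only for Hamiltonians quadratic in $p$.

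\begin{center}
\begin{tabular}{ll}
\toprule
$\cD_a^b(X)$ & excess of the action of $X$ over the increment of $U$\\
$\OO(t,\mu)$ & laws of the final position and momentum of minimizers\\
$b(x,v,p)$ & $L(x,v)+H(x,p)-p\cdot v$\\
$R$, $K$ & bounds for momenta and for velocities\\
\bottomrule
\end{tabular}
\end{center}

\section{Preliminaries}

\subsection{Random curves}
Functions on $\T^m$ are viewed as periodic functions on $\R^m$. Our quantities depend only on joint laws, and do not change when a random integer vector is added to a curve. We therefore enlarge the probability space whenever necessary. If two families of random variables have members $X$ and $Y$ with $[X]=[Y]$, we can \emph{glue} them: we realize them on one space, so that $X=Y\in[0,1)^m$ and the families are conditionally independent given $X$ \cite[Lemma 5.3.2]{AGS}.

The sublevel sets of $\int L(\gamma,\dot\gamma)\,ds$ are compact for the uniform convergence of curves in $\T^m$. By Prokhorov's theorem, random curves of bounded action have subsequences converging in law, and $\cA$ is lower semicontinuous for this convergence. In particular, the infimum in \eqref{U} is finite and attained. Gluing gives the dynamic programming inequality
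\[
\cD_a^b(X):=\cA_a^b(X)-U(b,[X_b])+U(a,[X_a])\geqslant0,\qquad 0<a\leqslant b.
\]
We call $X$ \emph{calibrated} on $[a,b]$ if equality holds. Minimizers are calibrated. Conversely, a calibrated curve glued to a minimizer for $U(a,[X_a])$ is a minimizer for $U(b,[X_b])$.

We shall use the superposition principle \cite[Theorem 8.2.1]{AGS}. If $\mu_s$ is a continuous distributional solution of $\partial_s\mu_s+\operatorname{div}(v_s\mu_s)=0$, with $v$ bounded and Borel, then $\mu_s=[X_s]$ for a random curve satisfying $\dot X_s=v_s(X_s)$.

\subsection{A priori estimates}
Fix $\tau\in(0,1]$. The constants below depend only on $H$, $\cF$, $m$ and $\tau$. Since $\tau$ is arbitrary, statements that involve no constant hold at all positive times.

\begin{Lem}\label{lem:apriori}
There is $R>0$ with the following property. If $t\geqslant\tau$ and $\xi$ is a minimizer for $U(t,\mu)$, then almost surely $p=L_v(\xi,\dot\xi)$ satisfies $|p|\leqslant R$ and
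\begin{equation}\label{ham}
\dot\xi=H_p(\xi,p),\qquad \dot p=-H_x(\xi,p)+f(\xi,[\xi])\qquad\text{on }[0,t].
\end{equation}
\end{Lem}

The proof is in the appendix. By Picard iteration in $L^\infty$, there is $h_0\in(0,\tau/4]$ such that solutions of \eqref{ham} with initial momenta $|p|\leqslant R$ exist for a time $h_0$ and satisfy $|p|\leqslant R+1$. In this range the right-hand side of \eqref{ham} is Lipschitz for the norm $\|\cdot\|$. We always continue minimizers in this way to $[0,t+h_0]$, where they need not be minimizing.

Put $K=\max_{|p|\leqslant R+1}|H_p|$. A random curve is \emph{admissible} if $|\dot X|\leqslant K$. Calibrated curves starting at a time $t\geqslant\tau$ are admissible.

On bounded sets, the nonnegative function $b(x,v,p)=L(x,v)+H(x,p)-p\cdot v$ is comparable to $|v-H_p(x,p)|^2$. Also $\sqrt b$ is locally Lipschitz, because a nonnegative $C^2$ function satisfies $|Db|^2\leqslant Cb$ locally. Finally, if a random curve $Z$ vanishes at one end of an interval of length $h$, then
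\begin{equation}\label{poinc}
\sup_s\|Z_s\|^2\leqslant h\int\|\dot Z_s\|^2ds,\qquad \int\|Z_s\|\,\|\dot Z_s\|\,ds\leqslant h\int\|\dot Z_s\|^2ds.
\end{equation}

\begin{Lem}\label{lem:barrier}
Let $t\geqslant\tau$ and let $\xi$ be a minimizer for $U(t,\mu)$. For $|h|\leqslant h_0$ and every random vector $Z\in L^2$,
\begin{align}
U(t+h,[\xi_{t+h}+Z])&\leqslant U(t,\mu)+\cA_t^{t+h}(\xi)+\E[p_{t+h}\cdot Z]+C\|Z\|^2,\label{bar}\\
U(t+h,[\xi_t+Z])&\leqslant U(t,\mu)+h\big(\cF(\mu)-\E H(\xi_t,p_t)\big)+\E[p_t\cdot Z]+C(h^2+\|Z\|^2).\label{bar2}
\end{align}
\end{Lem}

\begin{proof}
Suppose first that $Z\in[-\frac12,\frac12]^m$. Let $\chi$ vanish on $[0,t+h-\tau/2]$ and then increase linearly to $\chi(t+h)=1$. The curve $\xi+\chi Z$ has bounded speed. Taylor's formula, (F) and \eqref{ham} give
\[
\cA_0^{t+h}(\xi+\chi Z)\leqslant\cA_0^{t+h}(\xi)+\E[p_{t+h}\cdot Z]+C\|Z\|^2,
\]
which proves \eqref{bar}. A general $Z$ is congruent modulo $\mathbb Z^m$ to some $Z'\in[-\frac12,\frac12]^m$ with $|Z'|\leqslant|Z|$ and $|Z-Z'|\leqslant C|Z|^2$, so \eqref{bar} holds for it too. To obtain \eqref{bar2}, apply \eqref{bar} to $Z+\xi_t-\xi_{t+h}$, expand in $h$, and use $L-p\cdot\dot\xi=-H$.
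\end{proof}

By \eqref{bar2}, $U$ is Lipschitz on $[\tau,+\infty)\times\PP$. Let $\OO(t,\mu)\subset\PP(\T^m\times\R^m)$ be the set of laws of $(\xi_t,p_t)$, for $\xi$ a minimizer for $U(t,\mu)$. By \eqref{ham}, each element of $\OO(t,\mu)$ determines the law of the whole minimizer. The pairs $(\xi,p)$ are equi-Lipschitz, $U$ is continuous and $G$ is lower semicontinuous. Hence limits of minimizers are minimizers, and so \emph{$\OO$ has nonempty compact values and a closed graph}.

\section{Generalized differential and singular points}

\begin{defn}
A pair $(q,\alpha)\in\R\times L^2(\mu;\R^m)$ belongs to $\partial^+U(t,\mu)$ if
\begin{equation}\label{super}
U(t+h,[X+Z])\leqslant U(t,\mu)+qh+\E[\alpha(X)\cdot Z]+o(|h|+\|Z\|)
\end{equation}
uniformly over all $(X,Z)$ with $[X]=\mu$. The functional $U(t,\cdot)$ is \emph{differentiable} at $\mu$, with $\partial_\mu U=\alpha$, if \eqref{super} holds for $h=0$ with equality. Otherwise $(t,\mu)\in\cS$.
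\end{defn}

This is Lions' notion of differentiability; see \cite{GT19} for its relation to the intrinsic one. For $\eta\in\OO(t,\mu)$, with disintegration $\eta_x$ over $\mu$, set
\[
q_\eta=\cF(\mu)-\int H\,d\eta,\qquad \alpha_\eta(x)=\int p\,d\eta_x(p).
\]

\begin{Pro}\label{pro:super}
The set $\partial^+U(t,\mu)$ is the closed convex hull of the pairs $(q_\eta,\alpha_\eta)$, $\eta\in\OO(t,\mu)$. For $t\geqslant\tau$, its elements satisfy $|\alpha|\leqslant R$, and they satisfy \eqref{super} with remainder $C(h^2+\|Z\|^2)$ when $|h|\leqslant h_0$. For $\sigma\in\R$ and every bounded Borel field $w$,
\begin{equation}\label{danskin}
\lim_{h\downarrow0}\frac{U(t+h\sigma,(\mathrm{id}+hw)_\#\mu)-U(t,\mu)}h=\min_{\eta\in\OO(t,\mu)}\Big\{\sigma q_\eta+\int\alpha_\eta\cdot w\,d\mu\Big\}.
\end{equation}
\end{Pro}

\begin{proof}
Glue a minimizer to $(X,Z)$. Then $\E[p_t\cdot Z]=\E[\alpha_\eta(X)\cdot Z]$, so \eqref{bar2} gives \eqref{super} for $(q_\eta,\alpha_\eta)$ with the stated remainder. This inequality passes to the closed convex hull, and it gives the upper bound in \eqref{danskin}.

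For the lower bound let $[X]=\mu$ and $\mu_h=[X+hw(X)]$. Choose $P_h$ so that $(X+hw(X),P_h)$ has a law $\eta_h\in\OO(t+h\sigma,\mu_h)$. By \eqref{bar2} at the point $(t+h\sigma,\mu_h)$,
\[
U(t+h\sigma,\mu_h)-U(t,\mu)\geqslant h\big(\sigma q_{\eta_h}+\E[P_h\cdot w(X)]\big)-O(h^2).
\]
Along a subsequence, $\eta_h$ and the law of $(X,P_h)$ converge to some $\eta\in\OO(t,\mu)$. Since $[X]=\mu$ is fixed, we may approximate $w$ in $L^1(\mu)$ by continuous fields. This gives $\E[P_h\cdot w(X)]\to\int\alpha_\eta\cdot w\,d\mu$ and proves \eqref{danskin}.

Finally, if $(q,\alpha)\in\partial^+U(t,\mu)$, then $\sigma q+\int\alpha\cdot w\,d\mu$ is at least the right-hand side of \eqref{danskin}, for all $\sigma$ and $w$. By the Hahn--Banach theorem, $(q,\alpha)$ lies in the closed convex hull.
\end{proof}

Thus $\partial^+U(t,\mu)$ is convex and weakly compact. Since $H$ is strictly convex in $p$, the function $q+\int H(x,\alpha)\,d\mu$ has a unique minimizer $(q^\#,\ps)$ on it. We define $\cE$ by \eqref{E} and put $w^\#=H_p(\cdot,\ps)$.

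\begin{The}\label{thm:sing}
We have
\begin{equation}\label{minmax}
\cE(t,\mu)=\min_{w}\max_{\eta\in\OO(t,\mu)}\int b(x,w(x),p)\,d\eta,
\end{equation}
where $w$ runs over bounded Borel fields, and the minimum is attained at $w^\#$. The function $\cE$ is nonnegative, upper semicontinuous, and bounded for $t\geqslant\tau$. The following are equivalent:
\begin{enumerate}
\item $(t,\mu)\notin\cS$;
\item $\OO(t,\mu)$ consists of a single measure, and this measure has the form $(\mathrm{id},\alpha)_\#\mu$;
\item $\cE(t,\mu)=0$.
\end{enumerate}
In this case $\alpha=\partial_\mu U(t,\mu)$.
\end{The}

\begin{proof}
By Proposition \ref{pro:super}, the maximum in \eqref{minmax} equals
\begin{equation}\label{M}
\int L(x,w)\,d\mu+\cF(\mu)-\min_{(q,\alpha)\in\partial^+U(t,\mu)}\Big\{q+\int\alpha\cdot w\,d\mu\Big\}.
\end{equation}
Testing with $(q^\#,\ps)$ and using Fenchel's inequality, we see that \eqref{M} is at least $\cE$. When $w=w^\#$, the first order optimality condition for $(q^\#,\ps)$ says that this pair attains the minimum in \eqref{M}. Fenchel's inequality is then an equality, and \eqref{minmax} follows.

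The infimum in \eqref{minmax} is unchanged if $w$ is required to be continuous. For continuous $w$, the maximum is upper semicontinuous in $(t,\mu)$, because $\OO$ has a closed graph. Hence $\cE$ is upper semicontinuous. Taking $w=0$ shows that it is bounded. Since $b(x,v,p)=0$ exactly when $p=L_v(x,v)$, formula \eqref{minmax} also shows that (2) and (3) are equivalent.

Assume (1), and let $\alpha=\partial_\mu U(t,\mu)$. For any minimizer, use \eqref{bar2} with $h=0$ and $Z=-\varepsilon(p_t-\alpha(\xi_t))$. Letting $\varepsilon\downarrow0$ gives $p_t=\alpha(\xi_t)$, which is (2).

Assume (2). Let $[X]=\mu$ and $\|Z_j\|\to0$, and let $(X+Z_j,P_j)$ have its law in $\OO(t,[X+Z_j])$. As in the proof of \eqref{danskin}, the law of $(X,P_j)$ tends to $(\mathrm{id},\alpha)_\#\mu$, and $\E[P_j\cdot\alpha(X)]\to\|\alpha(X)\|^2$. Thus $\|P_j-\alpha(X)\|\to0$. Applying \eqref{bar2} at both points, we get
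\[
\E[P_j\cdot Z_j]-C\|Z_j\|^2\leqslant U(t,[X+Z_j])-U(t,\mu)\leqslant\E[\alpha(X)\cdot Z_j]+C\|Z_j\|^2.
\]
This proves (1).
\end{proof}

\begin{Rem}
Let $\cF=0$ and $G(\mu)=\int u\,d\mu$, with $u$ a weak KAM solution on $\T^m$. Then $\OO(t,\mu)$ consists of the measures with first marginal $\mu$ that are carried by the reachable gradients of $u$. So $(t,\mu)\in\cS$ if and only if $\mu(\mathrm{Sing}\,u)>0$, and \eqref{CE} is the linear equation of \cite{CCSW}.
\end{Rem}

\section{Cut locus and singularity propagation}

\subsection{Cut locus and cut time function}

\begin{defn}
The cut time $T(t,\mu)$ is the supremum of all $s\geqslant0$ for which some curve with $[X_t]=\mu$ is calibrated on $[t,t+s]$. We set $\cC=\{T=0\}$ and $\mathscr I=\{T=+\infty\}$.
\end{defn}

Limits of calibrated curves are calibrated, so $T$ is upper semicontinuous.

\begin{Lem}\label{lem:lip}
Let $t\geqslant\tau$, and let $\xi$ be calibrated on $[t,t+\delta]$, with momentum $p$. Suppose that $(Y,Q)$ has its law in $\OO(t,[Y])$, or that $Q=\alpha(Y)$ with $(q,\alpha)\in\partial^+U(t,[Y])$. Then
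\[
\|Q-p_t\|\leqslant C_\delta\|Y-\xi_t\|.
\]
In particular, $\cS\subset\cC$.
\end{Lem}

\begin{proof}
Perturb $\xi$ by $\chi Z$, where $\chi$ decreases linearly from $1$ to $0$ on $[t,t+\delta]$. The inequality $\cD\geqslant0$ and the argument of Lemma \ref{lem:barrier} give
\[
U(t,[\xi_t+Z])\geqslant U(t,[\xi_t])+\E[p_t\cdot Z]-C_\delta\|Z\|^2.
\]
Use this with $Z=Y-\xi_t+W$. Bound its left-hand side from above by expanding first at $Y$ and then at $\xi_t$, using \eqref{bar2} or Proposition \ref{pro:super}. The result is
\[
\E[(p_t-Q)\cdot W]\leqslant C_\delta\big(\|Y-\xi_t\|^2+\|W\|^2\big).
\]
The choice $W=(p_t-Q)/(2C_\delta)$ proves the estimate.

Now glue any element of $\OO(t,[\xi_t])$ to $\xi$, with $Y=\xi_t$. Then $Q=p_t$. These variables are conditionally independent given $\xi_t$, so both are functions of $\xi_t$. Hence condition (2) of Theorem \ref{thm:sing} holds.
\end{proof}

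\subsection{Variational construction of singular characteristics}

A \emph{solution} of \eqref{CE} is a continuous curve $\mu_s$ which solves $\partial_s\mu_s+\operatorname{div}(v_s\mu_s)=0$ in distributions, for a Borel field $v$ such that $v_s=w^\#(s,\mu_s)$ in $L^2(\mu_s)$ for a.e.\ $s$. We take $\tau\leqslant t_0$.

\begin{Lem}\label{lem:chain}
Let $X$ be admissible on $[t_0,t_1]$, and put $\mu_s=[X_s]$. For a.e.\ $s$,
\begin{equation}\label{chain}
\frac d{ds}\cD_{t_0}^s(X)=\cE(s,\mu_s)+\E\,b\big(X_s,\dot X_s,\ps(s,\mu_s)(X_s)\big).
\end{equation}
Consequently, $\mu_s$ solves \eqref{CE} if $\cD_{t_0}^{t_1}(X)\leqslant\int_{t_0}^{t_1}\cE(s,\mu_s)\,ds$. Conversely, every solution of \eqref{CE} is the law of an admissible curve $X$ such that $\dot X_s=w^\#(s,\mu_s)(X_s)$ for a.e.\ $s$, and
\begin{equation}\label{EDE}
\cD_a^b(X)=\int_a^b\cE(s,\mu_s)\,ds\qquad\text{for all }t_0\leqslant a\leqslant b.
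\end{equation}
\end{Lem}

\begin{proof}
The maps $s\mapsto X_s\in L^2$ and $s\mapsto U(s,\mu_s)$ are Lipschitz. At a time where both are differentiable, \eqref{super} for both signs of $h$ gives
\[
\frac d{ds}U(s,\mu_s)=q^\#+\E[\ps(X_s)\cdot\dot X_s].
\]
This is \eqref{chain}. The assumed inequality forces the last term of \eqref{chain} to vanish, so $\dot X_s=w^\#(X_s)$. A Borel version of $\E[\dot X_s\mid X_s]$ is then the required field. The converse follows from the superposition principle and \eqref{chain}.
\end{proof}

\begin{The}\label{thm:exist}
For every $t_0>0$ and $\mu_0\in\PP$, equation \eqref{CE} has a solution on $[t_0,+\infty)$.
\end{The}

\begin{proof}
Solutions can be concatenated, so it suffices to work on a compact interval $[t_0,t_1]$. By upper semicontinuity, there are continuous functions $\cE_j>\cE$ on $[t_0,t_1]\times\PP$ which decrease to $\cE$. Let $I_j$ be the set of $t\in[t_0,t_1]$ for which some admissible curve starting from $\mu_0$ satisfies
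\begin{equation}\label{approx}
\cD_{t_0}^t(X)\leqslant\int_{t_0}^t\cE_j(s,[X_s])\,ds.
\end{equation}
This set contains $t_0$. It is closed, by compactness and the lower semicontinuity of the action.

Suppose that $t=\max I_j<t_1$. Prolong the corresponding curve by $X_{t+h}=X_t+hw^\#(X_t)$, with $w^\#=w^\#(t,[X_t])$. By \eqref{danskin} and \eqref{M},
\[
\cD_t^{t+h}(X)=h\,\cE(t,[X_t])+o(h).
\]
Since $\cE_j>\cE$ is continuous, $t+h\in I_j$ for small $h$. This contradiction shows that $t_1\in I_j$.

Let $X$ be a limit in law, as $j\to\infty$, of curves satisfying \eqref{approx} with $t=t_1$. Because the $\cE_j$ decrease, $X$ satisfies \eqref{approx} for every $j$. Monotone convergence and Lemma \ref{lem:chain} complete the proof.
\end{proof}

\subsection{Propagation of singularities}

Semiconcavity alone gives $\cD_t^{t+h}\geqslant h\cE-Ch^2$, which would allow the defect to vanish in finite time. We need an error proportional to the defect.

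\begin{Pro}\label{pro:key}
If $t\geqslant\tau$, $0<h\leqslant h_0$ and $X$ is admissible on $[t,t+h]$, then
\[
\cD_t^{t+h}(X)\geqslant(1-Ch)\,h\,\cE(t,[X_t]).
\]
\end{Pro}

\begin{proof}
Since $\cD\geqslant0$, we may assume that $h$ is small. Put $\mu=[X_t]$. Take finitely many $\eta_i\in\OO(t,\mu)$ and weights $\lambda_i\geqslant0$ with sum $1$, and set
\[
\alpha=\sum_i\lambda_i\alpha_{\eta_i},\qquad J=\sum_i\lambda_i\int H\,d\eta_i-\int H(x,\alpha)\,d\mu.
\]
By Proposition \ref{pro:super}, $\cE(t,\mu)$ is the supremum of all such $J$. So it suffices to prove that $\cD_t^{t+h}(X)\geqslant(1-Ch)hJ$.

Let $(\xi^i,p^i)$ be a minimizer with final law $\eta_i$, continued to time $t+h$ and glued to $X$ at time $t$. Put $\delta^i=p^i_t-\alpha(X_t)$. By conditional independence,
\begin{equation}\label{mean}
\sum_i\lambda_i\,\E[\delta^i\mid X]=0,
\end{equation}
where we condition on the whole curve $X$. Define
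\[
\Delta(x,p,\delta)=H(x,p+\delta)-H(x,p)-H_p(x,p)\cdot\delta=\int_0^1(1-\theta)H_{pp}(x,p+\theta\delta)\delta\cdot\delta\,d\theta.
\]
It follows from \eqref{mean} that
\begin{equation}\label{J}
J=\sum_i\lambda_i\,\E\,\Delta(X_t,\alpha(X_t),\delta^i)\geqslant c\sum_i\lambda_i\|\delta^i\|^2.
\end{equation}

\emph{Step 1: comparison with one minimizer.} Fix $i$, drop it from the notation, and let $Z=X-\xi$. Since $Z_t=0$, system \eqref{ham} gives
\[
\E[p_{t+h}\cdot Z_{t+h}]=\int_t^{t+h}\E\big[(L_x(\xi,\dot\xi)+f(\xi,[\xi]))\cdot Z+p\cdot\dot Z\big]\,ds.
\]
Insert this in \eqref{bar} and use (F). We obtain
\[
\cD_t^{t+h}(X)\geqslant\int_t^{t+h}\E\big[L(X,\dot X)-L(\xi,\dot\xi)-L_x(\xi,\dot\xi)\cdot Z-p\cdot\dot Z\big]\,ds-C\sup_s\|Z_s\|^2.
\]
The expression in square brackets is at least $b(\xi,\dot X,p)-C|Z|(|Z|+|\dot Z|)$, and $b(\xi,\dot X,p)\geqslant c|\dot Z|^2$. By \eqref{poinc} the error terms can be absorbed, so
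\begin{equation}\label{step1}
\cD_t^{t+h}(X)\geqslant(1-Ch)\int_t^{t+h}\E\,b(\xi^i_s,\dot X_s,p^i_s)\,ds\qquad\text{for every }i.
\end{equation}

\emph{Step 2: the variance of the momenta persists.} Let $(\bar\xi,\bar p)$ solve \eqref{ham} with data $(X_t,\alpha(X_t))$ at time $t$. This solution is a function of $X_t$. By Gronwall's lemma in $L^2$, for $s\in[t,t+h]$,
\begin{equation}\label{gron}
\|\xi^i_s-\bar\xi_s\|+\|p^i_s-\bar p_s-\delta^i\|\leqslant Ch\|\delta^i\|.
\end{equation}
We use the identity
\[
b(x,v,p+\delta)=b(x,v,p)+\Delta(x,p,\delta)+(H_p(x,p)-v)\cdot\delta
\]
at $(\bar\xi_s,\dot X_s,\bar p_s,\delta^i)$. The last term disappears on averaging, by \eqref{mean}. Therefore
\[
\sum_i\lambda_i\,\E\,b(\bar\xi_s,\dot X_s,\bar p_s+\delta^i)\geqslant\sum_i\lambda_i\,\E\,\Delta(\bar\xi_s,\bar p_s,\delta^i)\geqslant(1-Ch)J.
\]
The second inequality holds because $(\bar\xi_s,\bar p_s)$ lies almost surely within $Ch$ of $(X_t,\alpha(X_t))$, while $H_{pp}$ is positive definite and locally Lipschitz. Since $\sqrt b$ is locally Lipschitz, the triangle inequality in $L^2$, \eqref{gron} and \eqref{J} yield
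\[
\Big(\sum_i\lambda_i\,\E\,b(\xi^i_s,\dot X_s,p^i_s)\Big)^{1/2}\geqslant\sqrt{(1-Ch)J}-Ch\sqrt J.
\]
Averaging \eqref{step1} with the weights $\lambda_i$ finishes the proof.
\end{proof}

\begin{The}\label{thm:prop}
Let $\mu_s$ be any solution of \eqref{CE} on $[t_0,+\infty)$, and let $T_0=T(t_0,\mu_0)$.
\begin{enumerate}
\item The function $s\mapsto e^{Cs}\cE(s,\mu_s)$ is nondecreasing and right continuous. The constant $C$ depends only on $H$, $\cF$, $m$ and $t_0$.
\item On $[t_0,t_0+T_0)$, the curve $\mu_s$ is the law of the unique calibrated curve starting from $\mu_0$, and $(s,\mu_s)\notin\cS$.
\item For every $s>t_0+T_0$, we have $(s,\mu_s)\in\cS$.
\item For every $\varphi\in C^1(\T^m)$ and every $s\geqslant t_0$,
\[
\frac{d^+}{ds}\int\varphi\,d\mu_s=\int D\varphi\cdot H_p(x,\ps(s,\mu_s))\,d\mu_s.
\]
\end{enumerate}
\end{The}

\begin{proof}
Let $X$ be given by Lemma \ref{lem:chain}, and write $E(s)=\cE(s,\mu_s)$.

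(1) By \eqref{EDE} and Proposition \ref{pro:key},
\begin{equation}\label{avg}
\int_s^{s+h}E(r)\,dr\geqslant(1-Ch)\,h\,E(s)\qquad\text{for all }s\geqslant t_0,\ 0<h\leqslant h_0.
\end{equation}
Every mollification $E_\varepsilon$ of $E$ satisfies the same inequality. Expanding it in $h$ gives $E_\varepsilon'\geqslant-2CE_\varepsilon$. Hence $g(s)=e^{2Cs}E(s)$ agrees almost everywhere with a nondecreasing right continuous function $\tilde g$. Letting $h\downarrow0$ in \eqref{avg} gives $g\leqslant\tilde g$ at every point. Upper semicontinuity gives $g\geqslant\tilde g$ at every point.

(2) Let $\xi$ be calibrated on $[t_0,t_1+\delta]$, and glue it to $X$ at time $t_0$. By Lemma \ref{lem:lip}, $\|\ps(X_s)-p_s\|\leqslant C_\delta\|X_s-\xi_s\|$ on $[t_0,t_1]$. Thus $\|\dot X_s-\dot\xi_s\|\leqslant C_\delta\|X_s-\xi_s\|$, and $X=\xi$ on this interval. The points $(s,[\xi_s])$ are not in $\cS$, by the same lemma.

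(3) If $(s,\mu_s)\notin\cS$, then $E(s)=0$. By (1), $E$ vanishes on $[t_0,s]$. By \eqref{EDE}, $X$ is calibrated on $[t_0,s]$, so $s\leqslant t_0+T_0$.

(4) Apply \eqref{super} at $(s,\mu_s)$ with $Z=X_{s+h}-X_s$. This gives
\[
\cD_s^{s+h}(X)\geqslant hE(s)+\int_s^{s+h}\E\,b\big(X_s,\dot X_r,\ps(s,\mu_s)(X_s)\big)\,dr-Ch^2.
\]
By \eqref{EDE} and (1), the left-hand side is $hE(s)+o(h)$. Hence $(X_{s+h}-X_s)/h\to w^\#(X_s)$ in $L^2$, and (4) follows.
\end{proof}

For quadratic Hamiltonians, the monotonicity argument familiar from gradient flows \cite{AGS,CSS} gives uniqueness.

\begin{Pro}\label{pro:quad}
If $H$ is a polynomial of degree two in $p$, then any two solutions of \eqref{CE} satisfy
\[
W_2(\mu_s,\mu'_s)\leqslant Ce^{C(s-t_0)}W_2(\mu_{t_0},\mu'_{t_0}).
\]
In particular, for a weak KAM solution, \eqref{CE} defines a Lipschitz semiflow on $\PP$ which preserves the singular set.
\end{Pro}

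\begin{proof}
Couple the curves $X$ and $X'$ of Lemma \ref{lem:chain} so that $Z=X-X'$ has $\|Z_{t_0}\|=W_2(\mu_{t_0},\mu'_{t_0})$. Let $P$ and $P'$ be their momenta, and put $g(x)=H_{pp}(x)^{-1}$. Two applications of Proposition \ref{pro:super} give $\E[(P-P')\cdot Z]\leqslant C\|Z\|^2$. The speeds are bounded, so $g(X)\dot Z=P-P'+O(|Z|)$. Hence $\frac d{ds}\E[g(X)Z\cdot Z]\leqslant C\|Z\|^2$, and Gronwall's lemma applies.
\end{proof}

\subsection{Concentration of mass}

\begin{Cor}\label{cor:mass}
Suppose that $G$ and $\cF$ are convex along the segments $(1-\lambda)\mu+\lambda\nu$. For $t\geqslant\tau$, every $\mu\in\PP$ gives mass at least $c\,\cE(t,\mu)$ to some countably $(m-1)$-rectifiable set. In particular, a solution of \eqref{CE} charges such a set at every time $s>t_0+T(t_0,\mu_0)$.
\end{Cor}

\begin{proof}
Mixtures of minimizers are minimizers, so $\OO(t,\mu)$ is convex and compact. The map $\eta\mapsto(q_\eta,\alpha_\eta)$ is affine and weakly continuous, so its image is all of $\partial^+U(t,\mu)$. Choose $\eta$ with $(q_\eta,\alpha_\eta)=(q^\#,\ps)$. Then
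\[
\cE(t,\mu)=\int\big(H(x,p)-H(x,\alpha_\eta(x))\big)\,d\eta\leqslant C\mu(N),
\]
where $N$ is the set of $x$ over which $\operatorname{supp}\eta$ has more than one point.

Let $(X,P)$ and $(X',P')$ be independent with law $\eta$. When $X$ and $X'$ are at distance less than $1/2$ on the torus, write $X'-X$ for the shortest difference. Let $A$ be an event on which this holds, and which is invariant under exchanging the two pairs. Then $Z=(X'-X)\mathbf 1_A$ satisfies $[X+Z]=\mu$. By \eqref{bar2} and symmetry,
\[
0\leqslant\E\big[\mathbf 1_A\big((P-P')\cdot(X'-X)+2C|X'-X|^2\big)\big].
\]
Since $A$ is arbitrary, $(p-p')\cdot(x-x')\leqslant2C|x-x'|^2$ for all nearby $x,x'$ with $(x,p),(x',p')\in\operatorname{supp}\eta$. So $x\mapsto2Cx-p$ is locally a monotone operator. A monotone operator on $\R^m$ is single valued outside a countably $(m-1)$-rectifiable set \cite{AA}. Hence $N$ is rectifiable. The last assertion follows from Theorem \ref{thm:prop}.
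\end{proof}

The corollary applies to $U=C^t(\rho,\cdot)$. Thus every optimal transport issuing from $\rho$ can be continued for all time by \eqref{CE}. After it stops being optimal, it is never again absolutely continuous.

\begin{Rem}\label{rem:two}
Nonuniqueness of minimizers does not propagate by itself. Take $L=|v|^2/2$, $\cF=0$, and two distinct absolutely continuous measures $\rho_0,\rho_1$. Let $G(\rho_i)=i$, and $G=+\infty$ elsewhere. Then
\[
U(t,\mu)=\min_{i=0,1}\{i+W_2^2(\rho_i,\mu)/2t\}.
\]
For small $t$ the two terms agree at some $\mu$, which then has two minimizers. For large $t$ the first term is smaller at every $\mu$, and the minimizer is unique in law by \cite{Mc}. The singularities that remain are all due to the splitting of mass.
\end{Rem}

\subsection{The mean field limit}

For $\mathbf x\in(\T^m)^N$, define $V_N(t,\mathbf x)$ by \eqref{U}, using the fixed probability space $\{1,\dots,N\}$ with uniform weights and the constraint $\xi_t=\mathbf x$. Thus $[\mathbf x]$ is the empirical measure of $\mathbf x$, and $V_N$ is the value function of the $N$-body problem.

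Lemmas \ref{lem:apriori} and \ref{lem:barrier}, Proposition \ref{pro:super}, and formulas \eqref{minmax} and \eqref{chain} hold for $V_N$, with the same proofs and constants. In these proofs nothing is glued, $\eta$ is replaced by the final momentum vector of a minimizer, and $\alpha,w$ become vectors in $(\R^m)^N$. We write $\cE_N$ and $\cD_N$ for the corresponding quantities. The solutions of $\dot{\mathbf x}=w_N^\#(s,\mathbf x)$ are the strict singular characteristics of $V_N$ in the sense of \cite{KS,CCHW}.

\begin{The}\label{thm:N}
Let $G$ be continuous. Let $\mathbf x^N$ be strict singular characteristics of $V_N$ on $[t_0,+\infty)$, with $[\mathbf x^N(t_0)]\to\mu_0$. Every subsequence has a further subsequence along which $[\mathbf x^N(s)]$ converges locally uniformly to a solution $\mu_s$ of \eqref{CE}, and
\[
\cE_N(s,\mathbf x^N(s))\to\cE(s,\mu_s)\quad\text{in }L^1_{\mathrm{loc}}.
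\]
If $H$ is quadratic in $p$, the whole sequence converges.
\end{The}

\begin{proof}
We first show that $V_N(t,\mathbf y^N)\to U(t,\mu)$ whenever $[\mathbf y^N]\to\mu$. Clearly $V_N(t,\mathbf y)\geqslant U(t,[\mathbf y])$. For the opposite bound, take $N$ independent samples of a minimizer for $U(t,\mu)$. By the law of large numbers, their cost tends to $U(t,\mu)$, and the empirical measure of their endpoints tends to $\mu$. The function $V_N$ is symmetric, so by \eqref{bar2} it is $W_2$-Lipschitz in the empirical measure, uniformly in $N$. This proves the convergence.

Consequently, limits in law of minimizers for $V_N(t,\mathbf y^N)$ are minimizers for $U(t,\mu)$. Testing \eqref{minmax} for $V_N$ with $w(\mathbf y^N)$, where $w$ is a continuous field, we deduce that
\begin{equation}\label{limsup}
\limsup_{N\to\infty}\cE_N(t,\mathbf y^N)\leqslant\cE(t,\mu).
\end{equation}

The curves $\mathbf x^N$ are admissible. Let $X$ be a limit in law of a subsequence, and put $\mu_s=[X_s]$. On any interval $[t_0,t_1]$,
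\[
\int\cE(s,\mu_s)\,ds\leqslant\cD(X)\leqslant\liminf_N\cD_N(\mathbf x^N)=\liminf_N\int\cE_N(s,\mathbf x^N(s))\,ds\leqslant\int\cE(s,\mu_s)\,ds.
\]
Here we used, in order, \eqref{chain}, the lower semicontinuity of the action, \eqref{chain} for $V_N$, and \eqref{limsup}. By Lemma \ref{lem:chain}, $\mu_s$ solves \eqref{CE}. Equality throughout, combined with \eqref{limsup} and the uniform bound on $\cE_N$, gives the convergence in $L^1$. The last assertion follows from Proposition \ref{pro:quad}.
\end{proof}

\section{Intrinsic characteristics and topology of the cut locus}

Throughout this section we work in $\mathscr X=[\tau,+\infty)\times\PP$, with the distance $|t-t'|+W_2$. The symbols $\cS$, $\cC$ and $\mathscr I$ denote the traces of these sets on $\mathscr X$.

\subsection{Intrinsic singular characteristics}
We need a deformation that depends continuously on the initial point for every Tonelli Hamiltonian. It is obtained by iterating a variational step, as in \cite{CC,CCSW}. For the squared Wasserstein distance on $\PP_2(\R^m)$, the analogous step is the metric extrapolation of \cite{GaNT}.

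\begin{Pro}\label{pro:Psi}
There is a continuous map $(s,z)\mapsto\Psi_s(z)$ from $[0,+\infty)\times\mathscr X$ to $\mathscr X$ with the following properties.
\begin{enumerate}
\item $\Psi_s(t,\mu)=(t+s,\nu)$, where $\nu$ is the image of $\mu$ under a Borel map and $W_2(\mu,\nu)\leqslant Ks$.
\item If $\Psi_s(z)\notin\cS$, then $T(z)\geqslant s+T(\Psi_s(z))$.
\end{enumerate}
In particular, $\Psi_s(z)\in\cS$ whenever $s>T(z)$.
\end{Pro}

\begin{proof}
Let $h_1>0$ be small. For $(t,\mu)\in\mathscr X$ and $h\in[0,h_1]$, minimize $\cD_t^{t+h}(X)$ among admissible curves with $[X_t]=\mu$. A minimizer exists by compactness.

\emph{Uniqueness.} Glue two minimizers at time $t$ and write them as $X\pm Z$, so that $Z_t=0$. The midpoint $X$ is admissible. Expand $L$ and $\cF$ at $X$, and apply \eqref{bar2} at $(t+h,[X_{t+h}])$. Together with \eqref{poinc}, this gives
\[
0\geqslant\cD(X+Z)+\cD(X-Z)-2\cD(X)\geqslant(c-Ch)\int_t^{t+h}\|\dot Z\|^2ds.
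\]
So $Z=0$ if $h_1$ is small. Thus the minimizer is unique in law. Two conditionally independent copies of it coincide, so it is a function of $X_t$. We set $\psi_h(t,\mu)=(t+h,[X_{t+h}])$.

\emph{Continuity.} Let $(h_j,t_j,\mu_j)\to(h,t,\mu)$. A competitor for the limit problem gives competitors for the approximating problems, with converging cost. To see this, shift it in time, shorten it or prolong it by a constant, and add a random vector of norm $W_2(\mu_j,\mu)$. Hence every limit of minimizers is the minimizer, and $\psi$ is continuous.

\emph{A regular endpoint forces calibration.} Suppose that $\psi_h(t,\mu)\notin\cS$, and let $\alpha$ be the differential of $U(t+h,\cdot)$ at $[X_{t+h}]$. Let $\xi$ be a minimizer for $U(t+h,[X_{t+h}])$, glued to $X$ at time $t+h$. By Theorem \ref{thm:sing}, its final momentum is $\alpha(X_{t+h})$.

Put $Z=X-\xi$ and $\phi_s=Z_t-Z_s$. For $\varepsilon\in[0,1]$, the curve $X+\varepsilon\phi$ starts at $X_t$ and has velocity $(1-\varepsilon)\dot X+\varepsilon\dot\xi$, so it is a competitor. Write $d\cA$ for the first variation of $\cA_t^{t+h}$. The minimality of $X$, and system \eqref{ham} for $\xi$, give
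\[
d\cA(X)[\phi]\geqslant\E[\alpha(X_{t+h})\cdot\phi_{t+h}]=d\cA(\xi)[\phi].
\]
On the other hand, $\dot\phi=-\dot Z$, $\phi_t=0$ and $Z_{t+h}=0$. So $L_{vv}>0$ and \eqref{poinc} imply
\[
d\cA(X)[\phi]-d\cA(\xi)[\phi]\leqslant-(c-Ch)\int_t^{t+h}\|\dot Z\|^2ds.
\]
Therefore $X=\xi$, and $X$ is calibrated.

\emph{Iteration.} Let $\Psi_0$ be the identity. For $s=jh_1+h$ with $h\in(0,h_1]$, let $\Psi_s=\psi_h\circ(\psi_{h_1})^j$. Continuity and (1) are clear. If $\Psi_s(z)\notin\cS$, the last step is calibrated. Its starting point is then outside $\cS$, by Lemma \ref{lem:lip}. By backward induction all the steps are calibrated, and gluing them proves (2).
\end{proof}

\begin{Cor}\label{cor:break}
We have $\cS\subset\cC\subset\overline\cS$, and the singular points whose measure is empirical are dense in $\cC$. Moreover, there is $t^*\in[0,+\infty]$ with the following properties.
\begin{enumerate}
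\item For $0<t<t^*$, the functional $U(t,\cdot)$ is differentiable everywhere, and
\[
\|\partial_\mu U(t,[X])(X)-\partial_\mu U(t,[Y])(Y)\|\leqslant C_t\|X-Y\|.
\]
\item For every $t>t^*$ and all large $N$, the functional $U(t,\cdot)$ is singular at some empirical measure of $N$ points.
\end{enumerate}
\end{Cor}

\begin{proof}
Let $(t,\mu)\in\cC$ and $s>0$. Take empirical measures $\mu^N\to\mu$. By upper semicontinuity, $T(t,\mu^N)<s$ for large $N$. Then $\Psi_s(t,\mu^N)$ is singular, and its measure is again an empirical measure of $N$ points, counted with multiplicity. Its distance to $(t,\mu)$ is at most $(1+K)s+o(1)$. This proves the first assertions.

Let $t^*$ be the infimum of the positive times at which $U$ has a singular point. The argument just given, with $\tau$ small, proves (2). If $t<t^*$, Proposition \ref{pro:Psi} gives $T(t,\cdot)\geqslant t^*-t$. Then (1) follows from Lemma \ref{lem:lip}.
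\end{proof}

\subsection{Topology of the singular set}
In infinite dimension, being an absolute neighborhood retract (ANR) is stronger than being locally contractible. We use two classical facts. First, open subsets of the metrizable convex set $\mathscr X$ are ANRs \cite{Du,Ha}. Second, we use Hanner's criterion \cite{Ha}. It states that a separable metric space $A$ is an ANR if, for each open cover of $A$, there are an ANR $Y$ and maps $A\to Y\to A$ whose composition is homotopic to the identity, by a homotopy each of whose tracks lies in a member of the cover.

\begin{The}\label{thm:top}
The inclusions $\cS\subset\cC\subset\mathscr X\setminus\mathscr I$ are homotopy equivalences. The sets $\cS$ and $\cC$ are ANRs, and in particular they are locally contractible. For a weak KAM solution, the same statements hold for the corresponding subsets of $\PP$.
\end{The}

\begin{proof}
By Proposition \ref{pro:Psi}, each $\Psi_s$ maps each of the three sets into itself. On $\mathscr X\setminus\mathscr I$ the function $T$ is finite and upper semicontinuous, so there is a continuous function $\theta>T$. The homotopy $z\mapsto\Psi_{\lambda\theta(z)}(z)$, $0\leqslant\lambda\leqslant1$, starts at the identity and preserves the three sets. At $\lambda=1$ it takes values in $\cS$. This proves the first statement.

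Let $A$ be $\cS$ or $\cC$, and cover $A$ by open subsets $O_i$ of $\mathscr X$. Define the continuous function
\[
\theta(z)=\frac1{2(1+K)}\min\Big\{1,\ \sup_i\operatorname{dist}(z,\mathscr X\setminus O_i)\Big\}.
\]
The set $Y=\{T<\theta\}$ is open and contains $A$. The map $z\mapsto\Psi_{\theta(z)}(z)$ sends $Y$ into $\cS\subset A$. For $z\in A$, the track $\{\Psi_{\lambda\theta(z)}(z):0\leqslant\lambda\leqslant1\}$ stays in $A$. It also stays in one $O_i$, by Proposition \ref{pro:Psi}(1). So Hanner's criterion applies.

For a weak KAM solution, all three sets are products with $[\tau,+\infty)$. The last statement follows, because a retract of an ANR is an ANR.
\end{proof}

For a nonempty closed set $\mathcal K\subset\PP$, let $d_{\mathcal K}$ be the $W_2$-distance to $\mathcal K$. The \emph{medial axis} of $\mathcal K$ is the set of measures at which $d_{\mathcal K}^2$ is not differentiable.

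\begin{Cor}\label{cor:medial}
The medial axis of $\mathcal K$ is an ANR, and its inclusion in $\PP\setminus\mathcal K$ is a homotopy equivalence.
\end{Cor}

\begin{proof}
Take $L=|v|^2/2$ and $\cF=0$. Let $G=0$ on $\mathcal K$ and $G=+\infty$ elsewhere. Then $U=d_{\mathcal K}^2/2t$, so $\cS$ is the product of $[\tau,+\infty)$ with the medial axis. Constant curves in $\mathcal K$ are calibrated. Along any minimizer, $d_{\mathcal K}([\xi_s])$ is proportional to $s$, and $\PP$ is bounded. Hence $\mathscr I=[\tau,+\infty)\times\mathcal K$, and Theorem \ref{thm:top} applies.
\end{proof}

Thus every proper open subset of $\PP$ has the homotopy type of a singular set. By contrast, the singular set of a potential energy is always convex.

\appendix
\section{Proofs of some statements}

\begin{proof}[Proof of Lemma \ref{lem:apriori}]
Let $d$ be the distance on $\T^m$, and let $\kappa=\sup|f|$. Integrating (F) along segments gives $|\cF([X])-\cF([Y])|\leqslant\kappa\,\E\,d(X,Y)$.

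Fix an interval $I\subset[0,t]$ of length $\tau$. Let $\zeta$ be a random curve on $I$ with the same endpoints in $\T^m$ as $\xi$. Then almost surely
\begin{equation}\label{almost}
\int_IL(\xi,\dot\xi)\,ds\leqslant\int_IL(\zeta,\dot\zeta)+\kappa\,d(\xi,\zeta)\,ds.
\end{equation}
Indeed, otherwise we could lower the cost by replacing $\xi$ with $\zeta$ on the event where \eqref{almost} fails.

First take for $\zeta$ a shortest segment. Then \eqref{almost} bounds the action of $\xi$ on $I$, so superlinearity bounds its length by a constant $\ell$. Hence $B=\{s\in I:|\dot\xi_s|\leqslant2\ell/\tau\}$ has measure at least $\tau/2$.

Next let $2\ell/\tau<k<k'$ and $A=\{s\in I:k<|\dot\xi_s|\leqslant k'\}$. Put $\theta=\mathbf 1_A-(|A|/|B|)\mathbf 1_B$. Let $\zeta$ be the reparametrization of $\xi$ in which the time element $ds$ becomes $(1+\varepsilon\theta)\,ds$. With $e(x,v)=H(x,L_v(x,v))$, we have
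\[
\int_IL(\zeta,\dot\zeta)\,ds=\int_IL(\xi,\dot\xi)\,ds-\varepsilon\int_I\theta\,e(\xi,\dot\xi)\,ds+o(\varepsilon).
\]
Time is shifted by at most $\varepsilon|A|$, so $\int_Id(\xi,\zeta)\,ds\leqslant2\varepsilon|A|\ell$. Letting $\varepsilon\downarrow0$ along a sequence in \eqref{almost}, we obtain
\[
|A|\inf_{|v|>k}e\leqslant|A|\Big(\sup_{|v|\leqslant2\ell/\tau}e+2\kappa\ell\Big).
\]
Since $e\to+\infty$ as $|v|\to\infty$, uniformly in $x$, we can fix $k$ so large that this forces $|A|=0$. As $k'$ and $I$ are arbitrary, $|\dot\xi|\leqslant k$ on $[0,t]$. This bounds $p$.

We may now differentiate the action along the variations $\xi+\varepsilon\chi(s)Y$, with $\chi\in C_c^\infty(0,t)$ and $Y$ a bounded random vector. This gives $\dot p=L_x(\xi,\dot\xi)+f(\xi,[\xi])$ almost surely, which is \eqref{ham}.
\end{proof}

\end{document}
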